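\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{sectsty}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allsectionsfont{\centering\mdseries\normalsize\scshape}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\Lo}{\mathcal{L}}
\newcommand{\BL}{\mathscr{L}}
\newcommand{\BS}{\mathscr{S}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{Regularity of characteristic exponents\\
for transfer operator cocycles by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
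\maketitle

\begin{abstract}
Sedro and Rugh proved that the top characteristic exponent and the positive
equivariant section of a cone-contracting operator cocycle depend smoothly on
parameters, even when each derivative in the parameter costs one level in a
scale of Banach spaces. We give a short, self-contained proof of their theorem
in its full generality. It consists of one stability estimate and one induction
on finite differences of the eigenvector equation. We also rederive the
application to random expanding maps and the linear response formula.
\end{abstract}

\section{Introduction}

For a cocycle of positive operators $\Lo_{\omega,u}$ over an invertible ergodic
system $(\Omega,\PP,\tau)$, the Perron--Frobenius eigenvalue problem takes the
form
\begin{equation}\label{eq:eigen}
\Lo_{\tau^{-1}\omega,u}\,f_{\tau^{-1}\omega,u}=p_{\omega,u}\,f_{\omega,u}.
\end{equation}
The section $f$ spans the top Oseledets space, and
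$\chi(u)=\int\log p_{\omega,u}\,d\PP$ is the top characteristic exponent. One
wants to know how these objects vary with the parameter $u$.

When the operators are analytic in $u$ and contract a cone uniformly, $\chi$ is
analytic. This is due to Ruelle \cite{Ru79} for matrices, and to Dubois
\cite{Du08} and Rugh \cite{Rugh10} for real and complex cones in Banach spaces.
Transfer operators of finitely smooth maps fall outside this theory, because
they are differentiable in $u$ only as operators from a stronger space to a
weaker one. For a single map, this loss of regularity is handled by the
perturbation theory of Keller, Liverani and Gou\"ezel \cite{KL99,GL06}, or by
Sedro's fixed point theorems \cite{Se18}.
\medskip

For cocycles, the question was settled by Sedro and Rugh
\cite[Theorem~3.2]{SR}. They work on a scale of spaces $(X_r)_{0<r\le r_0}$ and
assume that the cocycle, viewed from $X_r$ to $X_s$, is $C^t$ in $u$ for
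$t<r-s$. They conclude that $f\in X_s$, $p$ and $\chi$ are $C^t$ for $t<r_0-s$.
This result, restated as Theorem~\ref{thm:main} below, is the subject of the
present paper.

Quenched response has since been obtained for hyperbolic, partially hyperbolic,
expanding on average and sequential systems \cite{DS,CN,DGS,DH,GaLu}. The
closest of these works is that of Crimmins and Nakano \cite{CN}, who get
expansions of every order in a real parameter by applying the
Gou\"ezel--Keller--Liverani theorem on a space of sections. These response
theorems concern operators that preserve a fixed linear functional. In that
case $p=1$, $\chi=0$ and \eqref{eq:eigen} is linear, so they do not give
Theorem~\ref{thm:main}. We know of no earlier proof of the general statement
other than the original one.
\medskip

That proof treats $f$ as the fixed point of a fractional linear map. It shows
that $f$ is H\"older, then that it is differentiable with a derivative of the
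form $(1-Q)^{-1}P$, and then bootstraps through this formula. The last step
needs a graded differential calculus for products and inverses of operator
families \cite[Appendix~D]{SR}.

Here we take finite differences of the bilinear equation \eqref{eq:eigen}
itself. Finite differences exist without any regularity, and their Leibniz rule
is an algebraic identity. It expresses the linearized equation, applied to a
difference of $(f,p)$, through differences of lower order. A stability
estimate, which comes from the contraction principle, then bounds all
differences by induction, and such bounds characterize the class $C^t$. The
separate differentiability theorem, the formula for the derivative, the
regularity of $(1-Q)^{-1}$ and the graded calculus are no longer needed.

The ingredients are classical. The space of sections and the normalized map
$\pi$ come from \cite{Ru79,Du08,Rugh10,SR}. Lemma~\ref{lem:cone} collects
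standard facts on cones (compare \cite[Appendix~A]{SR}); its last part is a
weak form of the theorem of Birkhoff and Hopf \cite{Bi57,Ho63}.
Lemma~\ref{lem:diff} is an easy variant of Marchaud's theorem \cite{Ma27}, for
which see \cite{JZ} in Banach spaces. Proving regularity by inserting
differences into an a priori estimate is Nirenberg's method for elliptic
equations \cite{Ni55}, and difference quotients are used for fixed points, in
another setting, in \cite{Gl05}. Our contribution is the induction of
\S\ref{sub:proof}, which applies this method to \eqref{eq:eigen} along the
scale.
\medskip

Section~\ref{sec:cone} constructs $(f,p)$ and proves the stability estimate.
Section~\ref{sec:loss} states and proves the main theorem. These two sections
contain the whole proof and use no result from the papers cited above.
Section~\ref{sec:dyn} checks the hypotheses for the expanding maps of
\cite[Section~4]{SR}, a class which includes perturbations of toral
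endomorphisms and of the Gauss map. This gives the following dynamical form of
the theorem. Throughout the paper, $U$ is an open convex subset of a real
Banach space $\Bs$, and $C^t$ means $C^{k,\alpha}$, where $t=k+\alpha$ with
$k\ge0$ an integer and $0<\alpha\le1$.

\begin{theorem}\label{thm:dyn}
Let $\Lo_{\omega,u}$, $u\in U$, be weighted transfer operators of expanding
maps $T_{\omega,u}$ of a manifold $M$, uniformly of class $C^{r_0}$, $r_0>1$, in
the sense of \S\ref{sub:maps}. Let $m$ be a probability measure on $M$.
\begin{enumerate}
\item Equation \eqref{eq:eigen} has a positive solution, bounded in
$C^{r_0}(M)$, with $\int f_{\omega,u}\,dm=1$. For $0<s<r_0$ the map
$u\mapsto f_{\cdot,u}\in L^\infty(\Omega;C^s(M))$ is $C^{r_0-s}$. The exponent
$\chi$ is $C^t$ for every $t<r_0$.
\item Suppose that $\Lo_{\omega,u}$ is dual, with respect to $m$, to
composition with $T_{\omega,u}$. Put
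$T^{(n)}_{\omega,u}=T_{\tau^{n-1}\omega,u}\circ\dots\circ T_{\omega,u}$. Then
for $\varphi\in L^1(m)$, uniformly in $\omega$,
\begin{equation}\label{eq:response}
\partial_u\int\varphi\,f_{\omega,u}\,dm=\sum_{n\ge0}\int
\varphi\circ T^{(n)}_{\tau^{-n}\omega,u}\;
(\partial_u\Lo_{\tau^{-n-1}\omega,u})\,f_{\tau^{-n-1}\omega,u}\,dm .
\end{equation}
\end{enumerate}
\end{theorem}

Integrating \eqref{eq:response} over $\Omega$ gives the annealed response
formula.

\section{Stability for a cone-contracting cocycle}\label{sec:cone}

Let $E$ be a real Banach space, $\Co\subset E$ a closed convex cone, and
$(\Lo_\omega)_{\omega\in\Omega}$ a family of bounded operators on $E$. We write
$x\le y$ when $y-x\in\Co$, and $B(x,a)$ for a closed ball. The hypotheses are
those of \cite{SR}, with constants $K,\vartheta\ge1$ and $0<\rho\le1$:
\begin{enumerate}
\item[(H1)] Some $\ell\in E'$ of norm one satisfies $\|x\|\le K\ell(x)$ for all
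$x\in\Co$.
\item[(H2)] The set $\Co(\rho)=\{x: B(x,\rho\|x\|)\subset\Co\}$ contains a
non-zero vector.
\item[(H3)] Each $\Lo_\omega$ maps $\Co\setminus\{0\}$ into
$\Co(\rho)\setminus\{0\}$.
\item[(H4)] $\vartheta^{-1}\le\|\Lo_\omega\|\le\vartheta$ for all $\omega$.
\end{enumerate}
We use the following closed set and Hilbert's projective metric:
\[
S=\{x:\ \ell(x)=1,\ B(x,\rho/2)\subset\Co\},\qquad
d(x,y)=\inf\{\log(b/a):\ a,b>0,\ ay\le x\le by\}.
\]
On $S$ we have $1\le\|x\|\le K$. If $x\in\Co(\rho)$ and $\ell(x)=1$, then $S$
contains $x+z$ whenever $\ell(z)=0$ and $\|z\|\le\rho/2$.

\begin{lemma}\label{lem:cone}
There is $\eta=\eta(K,\rho)<1$ such that for all $x,y\in S$:
\begin{enumerate}
\item[(a)] $\frac{\rho}{2K}\|A\|\le\ell(Ax)\le K\|A\|$ for every bounded
operator $A$ preserving $\Co$;
\item[(b)] $\frac1{2K}\|x-y\|\le d(x,y)\le\frac4\rho\|x-y\|$;
\item[(c)] $d(\Lo_\omega x,\Lo_\omega y)\le\eta\,d(x,y)$.
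\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\|v\|\le\rho/2$, then $2\|Av\|\le\|A(x+v)\|+\|A(x-v)\|\le2K\ell(Ax)$ by
(H1). The upper bound is clear.

(b) If $ay\le x\le by$, then $a\le1\le b$ and
\[
\|x-y\|\le\|x-ay\|+(1-a)\|y\|\le2K(1-a)\le2K\log(b/a).
\]
Conversely, with $\eps=2\|x-y\|/\rho$, the definition of $S$ gives
$x\le(1+\eps)y$ and $y\le(1+\eps)x$. Hence $d(x,y)\le2\eps$.

(c) Write $\Lo=\Lo_\omega$ and let $ay\le x\le by$. The vectors
$v_-=\Lo(x-ay)$ and $v_+=\Lo(by-x)$ lie in $\Co(\rho)$, so
$v_\pm\ge\rho\|v_\pm\|\,\Lo y/\|\Lo y\|$. Also
$\|v_-\|+\|v_+\|\ge(b-a)\|\Lo y\|$. Thus $a'\Lo y\le\Lo x\le b'\Lo y$ with
$a'\ge a$ and $b'-a'\le(1-\rho)(b-a)$, which gives
\[
d(\Lo x,\Lo y)\le\log\bigl(\rho+(1-\rho)e^{d(x,y)}\bigr).
\]
By (b), $d(x,y)\in[0,8K/\rho]$. As a function of $d(x,y)$, the right side
vanishes at $0$ and has slope at most $\eta=1-\rho e^{-8K/\rho}$ on this
interval.
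\end{proof}

Let $\tau$ be an invertible, ergodic, measure-preserving map of the probability
space $(\Omega,\PP)$. Let $X=L^\infty(\Omega;E)$ be the space of bounded
Bochner measurable sections, with the supremum norm. The functional $\ell$ and
the scalar sections $q\in L^\infty(\Omega)$ act on $X$ fiberwise. We call
\[
(\BL\phi)_\omega=\Lo_{\tau^{-1}\omega}\,\phi_{\tau^{-1}\omega}
\]
a \emph{cone-contracting cocycle} if (H1)--(H4) hold and $\BL$ maps $X$ into
itself. Let $\BS\subset X$ be the set of sections with values in $S$.

\begin{prop}\label{prop:stab}
A cone-contracting cocycle has a unique pair
$(f,p)\in X\times L^\infty(\Omega)$ such that $f$ takes values in $\Co$,
$\ell(f)=1$ and $\BL f=pf$. One has $f\in\BS$ and
$\frac{\rho}{2K\vartheta}\le p\le K\vartheta$. Moreover, with
$C=C(K,\rho,\vartheta)$ and for all $q,c\in L^\infty(\Omega)$,
\begin{align}
\|\phi-f\|+\|q-p\|_\infty&\le C\,\|\BL\phi-q\phi\|
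&&\text{for }\phi\in\BS,\label{eq:stab}\\
\|z\|+\|c\|_\infty&\le C\,\|\BL z-pz-cf\|
&&\text{for }z\in X\text{ with }\ell(z)=0.\label{eq:lin}
\end{align}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cone}(b), the metric
$\bar d(\phi,\phi')=\sup_\omega d(\phi_\omega,\phi'_\omega)$ is equivalent to
the norm distance on the closed set $\BS$. By (H3) and (c), the map
$\pi\phi=\BL\phi/\ell(\BL\phi)$ is an $\eta$-contraction of $(\BS,\bar d)$. Let
$f$ be its fixed point and $p=\ell(\BL f)$. The bounds on $p$ follow from (a).
By (H3), any solution takes values in $\Co(\rho)$, so it is a fixed point of
$\pi$ in $\BS$. This proves uniqueness.

Put $e=\BL\phi-q\phi$. Then $\ell(\BL\phi)=q+\ell(e)$, so
\[
\pi\phi-\phi=\frac{e-\ell(e)\phi}{\ell(\BL\phi)},\qquad
q-p=\ell(\BL(\phi-f))-\ell(e).
\]
The denominator is bounded below by (a). Now \eqref{eq:stab} follows from the
inequality $\bar d(\phi,f)\le\bar d(\phi,\pi\phi)/(1-\eta)$, valid for any
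$\eta$-contraction. To get \eqref{eq:lin}, apply \eqref{eq:stab} to
$\phi=f+\eps z\in\BS$ and $q=p+\eps c$, divide by $\eps$, and let $\eps\to0$.
\end{proof}

Apply (a) to $A=\Lo_{\tau^{-1}\omega}\cdots\Lo_{\tau^{-n}\omega}$ and
$x=f_{\tau^{-n}\omega}$, for which
$\ell(Ax)=\prod_{j=0}^{n-1}p_{\tau^{-j}\omega}$. The ergodic theorem then
identifies the top characteristic exponent: almost surely,
\begin{equation}\label{eq:chi}
\chi:=\lim_{n\to\infty}\frac1n
\log\|\Lo_{\tau^{-1}\omega}\cdots\Lo_{\tau^{-n}\omega}\|
=\int_\Omega\log p\,d\PP .
\end{equation}

\section{Loss of regularity and finite differences}\label{sec:loss}

Let $(E_r)_{0<r\le r_0}$ be Banach spaces with continuous inclusions
$E_r\subset E_s$ for $s<r$. Put $X_r=L^\infty(\Omega;E_r)$, with norm
$\|\cdot\|_r$. For $u\in U$, let $\BL_u$ be a cone-contracting cocycle on every
$X_r$, with data $\Co_r,\ell_r,K_r,\rho_r,\vartheta_r$ independent of $u$. We
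assume that the operators and the functional at level $r$ are the restrictions
of those at each level $s<r$, and we write $\ell$ for $\ell_r$. We also assume
that the cones $\Co_r$ share a non-zero vector $x_0$. This holds in the setting
of \cite{SR}, where they are nested.

The iterates under $\pi$ of the constant section $x_0$ do not depend on $r$,
and they converge in every $X_r$. So Proposition~\ref{prop:stab} gives the same
pair $(f(u),p(u))$ at every level. In \cite{SR} it is denoted
$(\mathbf f_s(u),\boldsymbol\Lambda_u(\mathbf f))$.

For $t=k+\alpha$, a map $F$ from $U$ to a Banach space is $C^t$ if it is $k$
times Fr\'echet differentiable, $F,\dots,D^kF$ are bounded, and $D^kF$ is
$\alpha$-H\"older. Its norm is the largest of these bounds and the H\"older
constant.

\begin{theorem}[Sedro--Rugh]\label{thm:main}
Assume that
\begin{equation}\label{eq:R}\tag{R}
u\in U\mapsto\BL_u\in L(X_r,X_s)\ \text{ is $C^t$ whenever }\
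0<s<r\le r_0\ \text{ and }\ 0<t<r-s .
\end{equation}
Then, for $s>0$ and $0<t<r_0-s$, the maps
\[
u\mapsto f(u)\in X_s,\qquad u\mapsto p(u)\in L^\infty(\Omega),\qquad
u\mapsto\chi(u)
\]
are $C^t$. In particular, $p$ and $\chi$ are $C^t$ for every $t<r_0$.
\end{theorem}

We first describe the class $C^t$ by finite differences, and then estimate the
differences of $f$ and $p$.

\subsection{Smoothness from finite differences}

Write $\Delta_hF(u)=F(u+h)-F(u)$. Fix $t=k+\alpha$ and define weights
$w_0=\alpha$ and $w_1=\dots=w_k=1$. For $h_0,\dots,h_k\in\Bs$ and
$I\subset\{0,\dots,k\}$, put
\[
\Delta_I=\prod_{i\in I}\Delta_{h_i},\qquad h_I=\sum_{i\in I}h_i,\qquad
w_I=\sum_{i\in I}w_i,\qquad [h]_I=\prod_{i\in I}|h_i|^{w_i}.
\]
The difference $\Delta_IF(u)$ is defined when $u+h_J\in U$ for all
$J\subset I$. Every estimate below is uniform over all such $u$ and $(h_i)$.

\begin{lemma}\label{lem:diff}
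A map $F$ from $U$ to a Banach space is $C^t$ if and only if, for some $C$,
\begin{equation}\label{eq:diff}
\|\Delta_IF(u)\|\le C\,[h]_I\qquad\text{for all }I\subset\{0,\dots,k\}.
\end{equation}
The least such $C$ and the $C^t$ norm of $F$ agree within a factor $2$.
\end{lemma}

\begin{proof}
Let $F$ be $C^t$, and let $0\notin I$ and $n=|I|$. Since $U$ is convex,
\[
\Delta_IF(u)=\int_{[0,1]^I}D^nF\Bigl(u+\sum_{i\in I}\xi_ih_i\Bigr)
(h_i)_{i\in I}\,d\xi .
\]
As $n\le k$, the map $D^nF$ is bounded and $\alpha$-H\"older. This gives
\eqref{eq:diff} for $I$ and for $I\cup\{0\}$.

We prove the converse by induction on $k$; for $k=0$ it is the definition. Let
$k\ge1$ and fix $u$. Put $A_n(h)=2^n\Delta_{2^{-n}h}F(u)$, which is defined for
large $n$, and for all $n\ge0$ if $u+h\in U$. Since
$\Delta_{h+h'}-\Delta_h-\Delta_{h'}=\Delta_h\Delta_{h'}$, the cases $I=\{1\}$
and $I=\{0,1\}$ of \eqref{eq:diff} give
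\[
\|A_n(h)\|\le C|h|,\qquad
\|A_n(h+h')-A_n(h)-A_n(h')\|\le C\,2^{-n\alpha}|h|^\alpha|h'| .
\]
Taking $h'=h$ and using $A_{n+1}(2h)=2A_n(h)$, we get
$\|A_n(h)-A_{n+1}(h)\|\le C2^{-n\alpha}|h|^{1+\alpha}$. So $A_n(h)$ has a limit
$A(h)$, and $\Delta_hF(u)-A(h)=O(|h|^{1+\alpha})$. The map $A$ is additive and
$\|A(h)\|\le C|h|$, so it is bounded and linear. Thus $DF(u)$ exists and equals
$A$.

Now let $I\subset\{0,\dots,k-1\}$. Apply \eqref{eq:diff} to $I\cup\{k\}$ with
$h_k=\eps v$, divide by $\eps$, and let $\eps\to0$. We obtain
$\|\Delta_IDF(u)\,v\|\le C[h]_I|v|$. By induction $DF$ is $C^{t-1}$, with norm
at most $C$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:proof}

Fix $t=k+\alpha$ and the weights above. We claim that for every
$I\subset\{0,\dots,k\}$,
\begin{equation}\label{eq:claim}
\|\Delta_If(u)\|_s+\|\Delta_Ip(u)\|_\infty=O([h]_I)
\qquad\text{for each $s$ with }0<s<r_0-w_I ,
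\end{equation}
where the constant may depend on $s$. We argue by induction on $|I|$. For
$I=\emptyset$ the claim says that $f$ and $p$ are bounded, which is part of
Proposition~\ref{prop:stab}.

Let $I\ne\emptyset$ and $0<s<r_0-w_I$. For $\emptyset\ne J\subset I$ we can
choose a level $r$ with
\[
s+w_J<r<r_0-w_{I\setminus J}.
\]
By \eqref{eq:R} and Lemma~\ref{lem:diff}, used at order $w_J$, the operator
$\Delta_J\BL_u$ is $O([h]_J)$ from $X_r$ to $X_s$. By induction,
$\Delta_{I\setminus J}f$ is $O([h]_{I\setminus J})$ in $X_r$. Hence
\begin{equation}\label{eq:loss}
\|(\Delta_J\BL_u)\,\Delta_{I\setminus J}f(u+h_J)\|_s=O([h]_I)
\qquad(\emptyset\ne J\subset I).
\end{equation}

If $|I|=1$, apply \eqref{eq:stab} in $X_s$ to the cocycle $\BL_u$, with
$\phi=f(u+h_I)$ and $q=p(u+h_I)$. Here
$\BL_u\phi-q\phi=-(\Delta_I\BL_u)f(u+h_I)$, so \eqref{eq:loss} gives
\eqref{eq:claim}.

If $|I|\ge2$, put $z=\Delta_If(u)$ and $c=\Delta_Ip(u)$. Then $\ell(z)=0$,
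because $\ell(f)\equiv1$. Iterating the identity
$\Delta_h(FG)(u)=F(u)\Delta_hG(u)+\Delta_hF(u)\,G(u+h)$ gives
\[
\Delta_I(FG)(u)=\sum_{J\subset I}\Delta_JF(u)\,\Delta_{I\setminus J}G(u+h_J).
\]
We apply this to both sides of $\BL_uf(u)=p(u)f(u)$ and rearrange:
\begin{align*}
\BL_uz-p(u)z-cf(u)={}&c\,\bigl(f(u+h_I)-f(u)\bigr)
+\sum_{\emptyset\ne J\subsetneq I}\Delta_Jp(u)\,\Delta_{I\setminus J}f(u+h_J)\\
&-\sum_{\emptyset\ne J\subset I}(\Delta_J\BL_u)\,\Delta_{I\setminus J}f(u+h_J).
\end{align*}
Every term on the right is $O([h]_I)$ in $X_s$. For the first sum this is the
induction hypothesis, and for the second it is \eqref{eq:loss}. For the
remaining term, write $f(u+h_I)-f(u)$ as a telescoping sum of first differences
$\Delta_{h_i}f$, $i\in I$. By induction the $i$-th of these is
$O(|h_i|^{w_i})$, while
\[
c=\Delta_{I\setminus\{i\}}p(u+h_i)-\Delta_{I\setminus\{i\}}p(u)
=O([h]_{I\setminus\{i\}}).
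\]
Now \eqref{eq:lin} gives $\|z\|_s+\|c\|_\infty=O([h]_I)$, which is
\eqref{eq:claim}.

If $t<r_0-s$, then \eqref{eq:claim} applies to every $I$, since $w_I\le t$. By
Lemma~\ref{lem:diff}, $f:U\to X_s$ and $p:U\to L^\infty(\Omega)$ are $C^t$.
Finally, $p(u)$ stays in the open convex set
$\{q:\inf q>\rho/(4K\vartheta)\}$, on which $q\mapsto\int\log q\,d\PP$ has
bounded derivatives of all positive orders. By \eqref{eq:chi} and the chain
rule, $\chi$ is $C^t$. \qed

\begin{rem}\label{rem:variants}
The same proof gives three variants.
\begin{enumerate}
\item If \eqref{eq:R} also holds for $t=r-s$, then the conclusion also holds
for $t=r_0-s$. One allows $s=r_0-w_I$ in \eqref{eq:claim} and takes $r=s+w_J$.
\item For given $s$ and $t$, only finitely many instances of \eqref{eq:R} are
used. Restricting to small balls, we may therefore read $C^t$ as ``locally
$C^t$'' in both the hypothesis and the conclusion.
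\item The statements on $f$ and $p$ hold equally in the spaces of all bounded
sections, measurable or not, and for any bijection $\tau$. The measure enters
only through \eqref{eq:chi}, where it is enough that $p$ be measurable.
\end{enumerate}
\end{rem}

\section{Application to expanding maps}\label{sec:dyn}

This section deduces Theorem~\ref{thm:dyn}. The plan is that of
\cite[Section~4]{SR}, and the cones are those of Baladi, Kondah and Schmitt
\cite{BKS}, as adapted in \cite{SR}. Lemma~\ref{lem:diff} takes the place of
the parameter extraction results of \cite[Appendix~C]{SR}.

\subsection{Maps and weights}\label{sub:maps}

Let $M$ be a connected Riemannian manifold of finite diameter. We fix an atlas
whose charts are uniformly bi-Lipschitz and have convex images, whose
transition maps have uniformly bounded derivatives of each order, and such that
every ball of some fixed radius lies in a chart. The norm of $C^r(M)$ is the
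supremum of the norms in the charts.

Over each chart $V$, the transfer operator is a finite or countable sum over
the inverse branches $\psi_i$ of $T_{\omega,u}$:
\[
\Lo_{\omega,u}\phi(y)=\sum_ie^{g_i(u,y)}\,\phi(\psi_i(u,y)),\qquad
(u,y)\in U\times V.
\]
Fix $r_0>1$ and $\lambda>1$. We assume, uniformly in $\omega$, $V$ and $i$:
\begin{itemize}
\item $\psi_i$ is Lipschitz in $u$ and $\lambda^{-1}$-Lipschitz in $y$;
\item the derivatives $D\psi_i$ and $Dg_i$ in $(u,y)$, read in charts on balls
of a fixed radius, are bounded in $C^{r_0-1}$;
\item $\log\sum_ie^{g_i}$ is bounded.
\end{itemize}
We also assume that, for each $u$ and each Lipschitz $\phi$, the map
$\omega\mapsto\Lo_{\omega,u}\phi$ is Bochner measurable for the uniform norm.
We take $E_r=C^r(M)$ and $\ell(\phi)=\int\phi\,dm$. Following
Remark~\ref{rem:variants}(3), we work with all bounded sections and check
measurability at the end.

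\begin{lemma}\label{lem:R}
Condition \eqref{eq:R} holds, including the case $t=r-s$.
\end{lemma}

\begin{proof}
Let $\|\phi\|_{C^r}\le1$ and $F(u,y)=\Lo_{\omega,u}\phi(y)$. On a small ball
centered at $\xi$, the $i$-th term of $F$ has $C^r$ norm $O(e^{g_i(\xi)})$, by
the chain and product rules. Summing, we see that $F$ is uniformly bounded in
$C^r(U\times V)$.

Take increments $v_1,\dots,v_n$ of the variable $(u,y)$, numbered by increasing
length, and exponents $\beta_j\in(0,1]$ with sum $k+\alpha\le r$. Remove the
last $n-k-1$ differences, at the cost of a factor $2$ each, and apply
Lemma~\ref{lem:diff}:
\[
|\Delta_{v_1}\cdots\Delta_{v_n}F|\le C|v_1|\cdots|v_k|\,|v_{k+1}|^\alpha
\le C\prod_j|v_j|^{\beta_j}.
\]
The last inequality holds because the total exponent is the same on both sides,
and on the left it is carried by the shortest vectors.

Now let $s+t\le r$. Take some increments in the variable $u$, with the weights
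of order $t$, and the others in the variable $y$, with the weights of order
$s$. Lemma~\ref{lem:diff} in $y$ gives
$\|\Delta_I\Lo_{\omega,u}\phi\|_{C^s}\le C[h]_I$, uniformly in $\omega$ and
$\phi$. Lemma~\ref{lem:diff} in $u$ then gives \eqref{eq:R}.
\end{proof}

\subsection{Invariant cones}

\begin{lemma}\label{lem:cones}
For $0<r\le r_0$ there is a cone in $C^r(M)$, containing the constant $1$, for
which the operators $\Lo_{\omega,u}$ satisfy (H1)--(H4) with uniform constants.
\end{lemma}

\begin{proof}
Let $r=k+\alpha$ and let $\delta>0$ be small. For $x\in M$ and $1\le q\le k$,
put
\[
N_q(\phi,x)=\sup\|D^q\phi(x)\|_x,\qquad
N_{k+1}(\phi,x)=\sup\frac{\|D^k\phi(x')-D^k\phi(x)\|_x}{d_M(x,x')^\alpha}.
\]
The suprema run over the charts containing $x$, and over the points $x'$ of the
chart with $0<d_M(x,x')\le\delta$. The norm $\|\cdot\|_x$ is given by the
Riemannian metric at $x$. For positive $a=(a_1,\dots,a_{k+1})$, consider the
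closed convex cone
\[
\Co_a=\{\phi\ge0:\ N_q(\phi,x)\le a_q\phi(x)\text{ for all $x$ and }
1\le q\le k+1\}.
\]
Every $\phi\in\Co_a$ satisfies
\begin{equation}\label{eq:harnack}
\phi(x')\le\phi(x)\times
\begin{cases}
e^{a_1d_M(x,x')}&\text{if }k\ge1,\\
1+a_1\delta^\alpha&\text{if }k=0\text{ and }d_M(x,x')\le\delta .
\end{cases}
\end{equation}

Fix $u$ and consider one term $\Phi=e^g\,\phi\circ\psi$ with $\phi\in\Co_a$.
For $q\le k$ we have $D^q\Phi=\sum_{j\le q}(D^j\phi\circ\psi)\,B_{j,q}$. Here
$B_{q,q}=e^g(D\psi)^{\otimes q}$, and each $B_{j,q}$ has $C^\alpha$ norm
$O(e^{g(y)})$ near $y$. We claim that
\begin{equation}\label{eq:branch}
N_q(\Phi,y)\le\bigl((\lambda^{-\alpha}+C\delta^\alpha)\,a_q+A_q\bigr)\,\Phi(y),
\qquad1\le q\le k+1,
\end{equation}
where $C$ is independent of $a$ and $\delta$, and $A_q$ depends on $a$ only
through $a_1,\dots,a_{q-1}$. For $q\le k$, the term $j=q$ contributes
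$\lambda^{-q}a_q$ and the others contribute $A_q$. For $q=k+1$, write the
increment of the $j$-th term of $D^k\Phi$ as
\[
\bigl(D^j\phi(\psi y')-D^j\phi(\psi y)\bigr)B_{j,k}(y)
+D^j\phi(\psi y')\bigl(B_{j,k}(y')-B_{j,k}(y)\bigr).
\]
For $j=k$, the first summand contributes $\lambda^{-k-\alpha}a_{k+1}$. If
$k\ge1$, all other summands are bounded in terms of $a_1,\dots,a_k$, by the
mean value theorem and \eqref{eq:harnack}. If $k=0$, the only other summand
contributes $C(1+a_1\delta^\alpha)$. This proves \eqref{eq:branch}.

Choose $\delta$ and $\sigma$ with
$\lambda^{-\alpha}+C\delta^\alpha<\sigma<1$, and then choose $a_1,a_2,\dots$
large enough, in this order. Summing \eqref{eq:branch} over the branches gives
$\Lo_{\omega,u}\Co_a\subset\Co_{\sigma a}$.

Since $M$ is connected and has finite diameter, chaining \eqref{eq:harnack}
gives $\|\phi\|_{C^r}\le C'\inf\phi$ on $\Co_a$. This is (H1). As
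$N_q(z,x)=O(\|z\|_{C^r})$, it also shows that
$\Co_{\sigma a}\subset\Co_a(\rho)$ for small $\rho$, whence (H2) and (H3). The
upper bound in (H4) was seen in the proof of Lemma~\ref{lem:R}. The lower bound
follows from $\Lo_{\omega,u}1=\sum_ie^{g_i}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dyn}}

By Lemmas~\ref{lem:R} and~\ref{lem:cones}, Theorem~\ref{thm:main} and
Remark~\ref{rem:variants} apply. This proves the first part, except for
measurability. Approximation by countably valued sections shows that $\BL_u$
preserves the Lipschitz-valued sections that are Bochner measurable for the
uniform norm. Hence $f(u)=\lim_n\pi^n1$ is measurable for that norm, and $p(u)$
is measurable. For $s<r_0$, the uniform and $C^s$ topologies agree on bounded
subsets of $C^{r_0}(M)$. So $f(u)$ is also Bochner measurable in $C^s(M)$.

In the second part $\ell\circ\Lo_{\omega,u}=\ell$, so $p=1$. Take $s>0$ and $r$
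with $s+1<r<r_0$. Then $f$ is differentiable in $X_s$ and continuous in $X_r$,
and $\BL_u$ is differentiable in $L(X_r,X_s)$. From
\[
\Delta_hf(u)=\BL_u\Delta_hf(u)+(\Delta_h\BL_u)f(u+h)
\]
we see that $z=Df(u)h$ satisfies $z=\BL_uz+(D\BL_u\,h)f(u)$. Since $\ell(z)=0$,
for small $\eps$ we have $\BL_u^n(f+\eps z)=\pi^n(f+\eps z)\to f$. Thus
$\BL_u^nz\to0$, and iteration gives
\[
Df(u)h=\sum_{n\ge0}\BL_u^n\,(D\BL_u\,h)\,f(u)\qquad\text{in }X_s .
\]
Integrating against $\varphi$ and using duality, we obtain
\eqref{eq:response}. \qed

\begin{small}
\begin{thebibliography}{99}

\bibitem{BKS}
V.~Baladi, A.~Kondah and B.~Schmitt.
Random correlations for small perturbations of expanding maps.
\emph{Random Comput. Dynam.}, 4:179--204, 1996.

\bibitem{Bi57}
G.~Birkhoff.
Extensions of Jentzsch's theorem.
\emph{Trans. Amer. Math. Soc.}, 85:219--227, 1957.

\bibitem{CN}
H.~Crimmins and Y.~Nakano.
A spectral approach to quenched linear and higher-order response for partially
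hyperbolic dynamics.
\emph{Ergodic Theory Dynam. Systems}, 44, 2024. arXiv:2105.11188.

\bibitem{DGS}
D.~Dragi\v{c}evi\'c, P.~Giulietti and J.~Sedro.
Quenched linear response for smooth expanding on average cocycles.
\emph{Comm. Math. Phys.}, 399, 2023. arXiv:2112.14984.

\bibitem{DH}
D.~Dragi\v{c}evi\'c and Y.~Hafouta.
Quenched and annealed linear response for some partially hyperbolic skew
products. arXiv:2604.20402, 2026.

\bibitem{DS}
D.~Dragi\v{c}evi\'c and J.~Sedro.
Statistical stability and linear response for random hyperbolic dynamics.
\emph{Ergodic Theory Dynam. Systems}, 43, 2023.

\bibitem{Du08}
L.~Dubois.
Real cone contractions and analyticity properties of the characteristic
exponents. \emph{Nonlinearity}, 21:2519--2536, 2008.

\bibitem{GaLu}
S.~Galatolo and V.~Lucarini.
A mathematical framework for linear response theory for nonautonomous systems.
arXiv:2603.19509, 2026.

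\bibitem{Gl05}
H.~Gl\"ockner.
Finite order differentiability properties, fixed points and implicit functions
over valued fields. arXiv:math/0511218, 2005.

\bibitem{GL06}
S.~Gou\"ezel and C.~Liverani.
Banach spaces adapted to Anosov systems.
\emph{Ergodic Theory Dynam. Systems}, 26:189--217, 2006.

\bibitem{Ho63}
E.~Hopf.
An inequality for positive linear integral operators.
\emph{J. Math. Mech.}, 12:683--692, 1963.

\bibitem{JZ}
M.~Johanis and L.~Zaj\'{\i}\v{c}ek.
Smoothness via directional smoothness and Marchaud's theorem in Banach spaces.
\emph{J. Math. Anal. Appl.}, 423:594--607, 2015.

\bibitem{KL99}
G.~Keller and C.~Liverani.
Stability of the spectrum for transfer operators.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 28:141--152, 1999.

\bibitem{Ma27}
A.~Marchaud.
Sur les d\'eriv\'ees et sur les diff\'erences des fonctions de variables
r\'eelles. \emph{J. Math. Pures Appl. (9)}, 6:337--425, 1927.

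\bibitem{Ni55}
L.~Nirenberg.
Remarks on strongly elliptic partial differential equations.
\emph{Comm. Pure Appl. Math.}, 8:649--675, 1955.

\bibitem{Ru79}
D.~Ruelle.
Analyticity properties of the characteristic exponents of random matrix
products. \emph{Adv. Math.}, 32:68--80, 1979.

\bibitem{Rugh10}
H.~H. Rugh.
Cones and gauges in complex spaces: spectral gaps and complex
Perron--Frobenius theory. \emph{Ann. of Math. (2)}, 171:1707--1752, 2010.

\bibitem{Se18}
J.~Sedro.
A regularity result for fixed points, with applications to linear response.
\emph{Nonlinearity}, 31:1417, 2018. arXiv:1705.04078.

\bibitem{SR}
J.~Sedro and H.~H. Rugh.
Regularity of characteristic exponents and linear response for transfer
operator cocycles. \emph{Comm. Math. Phys.}, 383, 2021. arXiv:2004.10103.

\end{thebibliography}
\end{small}
\end{document}
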